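\documentclass{article}
\usepackage{amssymb}
\def\Qed{\rule{1ex}{1ex}}
\def\B{{\sf B}}
\def\Z{{\bf Z}}
\def\leqs{\leqslant}
\def\geqs{\geqslant}
\def\cell#1{\makebox[.5cm]{$#1$}}
\def\on{\cell{\bullet}}
\def\off{\cell{\circ}}
\def\any{\cell{}}
\def\sq#1{\begin{array}{c}#1\end{array}}
\begin{document}
\centerline{\large The still-Life density theorem by double counting}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

{\small
{\bf Abstract.} Let $S$ be a subset of $\Z^2$ in which no point has more
than three of its eight neighbors in~$S$.  Elkies proved that $S$ has
density at most~$1/2$, and that a periodic $S$ of density exactly $1/2$
must be a {\em still Life}, that is, a fixed point of Conway's Game of
Life.  We give a short proof of both statements.  The bound comes from
counting one three-point figure in two ways, with no classification of
neighborhoods and no exceptional case.  The second statement follows
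from the case of equality in the same count.
}

\vspace*{5ex}

{\bf 1.~Still Lifes, $\delta(3)$, and the earlier proofs.}

A point $v$ of the lattice $L=\Z^2$ has eight {\em neighbors}\/: the four
{\em orthogonal} neighbors $v\pm(1,0)$, $v\pm(0,1)$ and the four
{\em diagonal} neighbors $v\pm(1,1)$, $v\pm(1,-1)$.  Given
$S\subseteq L$, we write $N_S(v)$ for the number of these that lie
in~$S$, and $d(S)\leqs n$ if $N_S(x)\leqs n$ for every $x\in S$.
With $\B_r=\{v\in L: |v_1|,|v_2|<r\}$, the {\em upper density} of~$S$ is
$\limsup_{r\to\infty}|S\cap\B_r|/|\B_r|$; it is the {\em density} when
the limit exists.  We call $S$ {\em periodic} if it is invariant under
the translations in some sublattice of finite index.  Let $\delta(n)$ be
the supremum of the upper densities of the sets with $d(S)\leqs n$.

The rule of the Game of Life \cite[Ch.25]{WW} leaves $S$ unchanged
precisely when $N_S(x)\in\{2,3\}$ for all $x\in S$ and $N_S(y)\neq3$ for
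all $y\notin S$.  Such a set is a {\em still Life}.  The still-Life
conjecture, that its density is at most~$1/2$, was settled by
Elkies~\cite{E}.  He proved the stronger statement $\delta(3)=1/2$, and
showed that the periodic sets attaining this value satisfy the other
still-Life conditions automatically.  His proof estimates the areas of
Voronoi cells.  It lists the sixteen neighborhoods of a point with two or
three neighbors in~$S$, and then spends several pages of cases on
gathering the points into groups whose cells are large enough on average.

The bound $1/2$ has since been proved in other ways.\footnote{
  I describe the arguments of \cite{IPW,CSG,CS,JG} from memory, and know
  Moore's only through the report in~\cite{E}.  The proofs below rely on
  none of them.}
A discharging proof announced by M.~Moore is reported in \cite[\S3]{E},
and Ionascu, Pritikin and Wright~\cite{IPW} gave one in the language of
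kings on a chessboard.  The simplest proof known to me is that of Chu,
Stuckey and Garcia de la Banda~\cite{CSG,CS}, which is also presented in
\cite[Ch.2]{JG}.  There the points outside~$S$ pass tokens to their
orthogonal neighbors in~$S$, following a table of rules.  A table of the
$3\times3$ neighborhoods then shows that each point of~$S$ receives
enough tokens, except for one neighborhood, which is repaired by a
further transfer.  That proof is stated for still Lifes.  For the second
half of Elkies' theorem I know of no proof but his own.

Our argument grew out of the token proof, and we explain the exact
relation in~\S4.  The simplifying step is to stop comparing points of~$S$
with points outside~$S$.  We show instead that an average point of~$L$,
whether or not it is in~$S$, has at most two orthogonal neighbors in~$S$.
This needs neither tokens nor a list of neighborhoods, and the
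exceptional case disappears.  The whole proof is in \S2 and~\S3.

\vspace*{3ex}

{\bf 2.~Chevrons, counted by centers and by tips.}

Fix $S\subseteq L$ with $d(S)\leqs3$, and for each $v\in L$ let $h(v)$ be
the number of orthogonal neighbors of~$v$ in~$S$.  A {\em chevron} is a
set of three points of~$S$ that are orthogonal neighbors of a common
point, its {\em center}.  The center may or may not be in~$S$.  Two of
the three points, the {\em wings}, are on opposite sides of the center;
the third is the {\em tip} (Figure~1).  Note that the wings are diagonal
neighbors of the tip, one on each of the two diagonals through it.
$$
\sq{
\any\cell{x}\any\\
\on\cell{v}\on\\
\\ \mbox{Figure 1: a chevron with center $v$ and tip $x$}
}
$$
[In the figures, $\bullet$ marks a point of $S$ and $\circ$ a point of
$L-S$.]  Let $c(v)$ and $t(v)$ be the numbers of chevrons with center~$v$
and with tip~$v$ respectively, and put
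$$
w(v) = 2 - h(v) + c(v) - t(v).
$$

{\bf Lemma.}  {\sl We have $w(v)\geqs0$ for every $v\in L$.  If $w(v)=0$
then $h(v)\neq4$, and either $h(v)\geqs2$ or $v$ is the tip of a
chevron.}

{\em Proof}\/: By definition $c(v)={h(v)\choose3}$.  If $v\notin S$ then
$t(v)=0$.  If $v\in S$ then $t(v)=pq$, where $p$ and $q$ count the
neighbors of~$v$ in~$S$ on the two diagonals through~$v$, and
$p+q\leqs3-h(v)$ because $d(S)\leqs3$.  Hence:
$$
\begin{array}{c|ccccc}
h(v)               & 0 & 1 & 2 & 3 & 4 \\ \hline
2-h(v)+c(v)        & 2 & 1 & 0 & 0 & 2 \\
t(v)\mbox{ at most} & 2 & 1 & 0 & 0 & 0
\end{array}
$$
Both claims follow on comparing the last two rows.~~\Qed

\vspace*{3ex}

{\bf 3.~Proof of Elkies' theorem.}

{\bf Theorem} (Elkies \cite[\S4]{E}){\bf .}  {\sl We have $\delta(3)=1/2$.
If $S$ is periodic of density $1/2$ and $d(S)\leqs3$, then
$N_S(x)\geqs2$ for every $x\in S$ and $N_S(y)\geqs4$ for every
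$y\notin S$; hence $S$ is a still Life, of the greatest possible
density.}

{\em Proof}\/: Suppose $d(S)\leqs3$, and sum $w$ over~$\B_r$.  Every point
of~$S$ is counted by~$h$ four times.  Every chevron is counted once
by~$c$ and once by~$t$, at adjacent points, so these terms cancel.  The
boundary of~$\B_r$ contributes an error $O(r)$, and the Lemma gives
$$
0 \leqs \sum_{v\in\B_r} w(v) = 2|\B_r| - 4|S\cap\B_r| + O(r).
\eqno{(*)}
$$
Thus $S$ has upper density at most~$1/2$.  The union of alternate columns
of~$L$ attains this bound, so $\delta(3)=1/2$.

Now let $S$ be periodic of density~$1/2$.  Then $w$ is periodic and
nonnegative, and has mean zero by~$(*)$, so it vanishes everywhere.
By the Lemma,
\begin{description}
\item[{\rm\qquad (i)}] every point with $h\leqs1$ is a tip, and in
 particular lies in~$S$;
\item[{\rm\qquad (ii)}] no point has $h=4$.
\end{description}
Since a tip is adjacent to its two wings, (i) shows that $N_S(x)\geqs2$
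for all~$x$.

Suppose finally that $N_S(y)\leqs3$ for some $y\notin S$, say $y=(0,0)$.
Each of the four sides of the $3\times3$ square centered at~$y$
meets~$S$, for otherwise its midpoint would be a point outside~$S$ with
$h\leqs1$, contrary to~(i).  Also $h(y)\geqs2$ by~(i), so at least two of
the midpoints are in~$S$.  A midpoint lies on only one side, and we have
at most three points of~$S$ with which to meet all four.  These must
therefore be two midpoints and a corner common to the two remaining
sides.  By symmetry we may take them to be $x=(1,0)$, $x'=(0,1)$ and
$(-1,-1)$, as in Figure~2.
$$
\sq{
\any\any\cell{u'}\any\\
\off\cell{x'}\cell{z}\cell{u}\\
\off\cell{y}\cell{x}\any\\
\on\off\off\any\\
\\ \mbox{Figure 2: $x,x',u,u'\in S$ and $y,z\notin S$}
}
$$
The orthogonal neighbors $y$ and $(1,\pm1)$ of~$x$ are outside~$S$, so
$x$ is a tip by~(i).  One of its wings is $x-(1,1)=(0,-1)$ or
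$x+(1,1)=(2,1)$.  The former is not in~$S$, so $u=(2,1)$ is.  Exchanging
the coordinates shows that $u'=(1,2)\in S$ too.  But then $z=(1,1)$ has
$h(z)=4$, contrary to~(ii).~~\Qed\,\Qed

\vspace*{3ex}

{\bf 4.~Tokens, and two further consequences.}

We first compare our count with the token proof of~\cite{CSG,CS}.  In our
terms, a point outside~$S$ has two tokens to give away, and gives one to
each of its orthogonal neighbors in~$S$ other than the tips of the
chevrons centered at it.  The exceptional neighborhood is that of a point
of~$S$ with $h=3$, and the repair moves one token along the chevron
centered at that point.  After the repair, the ``wastage'' of those papers
is exactly our~$w$.  So the quantity $w$, and the idea of using orthogonal
neighbors, are due to Chu, Stuckey and Garcia de la Banda.  What is new
here is the observation that the rules and the repair are all instances
of the single formula $w=2-h+c-t$, whose sign is evident from
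$c={h\choose3}$ and $t=pq$, together with the treatment of equality.

The formula also says exactly which periodic sets are extremal.

{\bf Proposition 1.}  {\sl A periodic set $S$ with $d(S)\leqs3$ has
density $1/2$ if and only if no point of~$L$ has $h=4$ and every $v\in L$
with $h(v)\leqs1$ is the tip of exactly $2-h(v)$ chevrons.}

{\em Proof}\/: By $(*)$ the density is $1/2$ if and only if $w$ vanishes
identically, and the table in~\S2 shows when that happens.~~\Qed

In such a set, then, a point with $h=1$ has a neighbor in~$S$ on each
diagonal, and a point with $h=0$ has three diagonal neighbors in~$S$.
This excludes the neighborhoods called $M,M',N,N',E$ in~\cite{E},
confirming an assertion made there at the end of~\S4.

For a finite set the error term in $(*)$ can be made explicit.

{\bf Proposition 2.}  {\sl If $d(S)\leqs3$ and $S$ is contained in a
rectangle $R$ of $m\times n$ lattice points, then $|S|\leqs(mn+m+n)/2$.
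The bound is attained whenever $m=n$ is even.}

{\em Proof}\/: The tip and the center of every chevron lie in~$R$, so the
Lemma gives $\sum_{v\in R}h(v)\leqs2mn$.  Only $2m+2n$ unit edges
leave~$R$, so this sum is at least $4|S|-2m-2n$, and the bound follows.
For even $m=n$, let $S$ be the union of the concentric square rings with
$k=n,\,n-4,\,n-8,\ldots$ points on a side, $k>0$.  Then $d(S)\leqs3$ and
$|S|=\sum_k4(k-1)=n^2/2+n$.~~\Qed

These rings are the ``onion rings'' of \cite[Appendix~A]{E}.  For still
Lifes, which must also avoid births just outside~$R$, the maximum in an
$n\times n$ square is smaller when $n$ is large, and is determined
in~\cite{CS}.

\begin{thebibliography}{0}
\bibitem{WW} Berlekamp, E.R., Conway, J.H., Guy, R.K.:
 {\em Winning Ways for Your Mathematical Plays}, Vol.~2.
 London: Academic Press, 1982.
\bibitem{CS} Chu, G., Stuckey, P.J.: A complete solution to the Maximum
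 Density Still Life Problem.  {\em Artificial Intelligence}
 {\bf 184--185} (2012), 1--16.
\bibitem{CSG} Chu, G., Stuckey, P.J., Garcia de la Banda, M.: Using
 relaxations in Maximum Density Still Life.  In {\em Principles and
 Practice of Constraint Programming (CP 2009)}, 258--273.
 Berlin: Springer, 2009.
\bibitem{E} Elkies, N.D.: The still-Life density problem and its
 generalizations.  In {\em Voronoi's Impact on Modern Science, Book~I},
 228--253.  Kiev: Institute of Mathematics, 1998.  arXiv:math/9905194.
\bibitem{IPW} Ionascu, E.J., Pritikin, D., Wright, S.E.: $k$-Dependence
 and domination in kings graphs.  {\em Amer.\ Math.\ Monthly} {\bf 115}
 (2008), 820--836.  arXiv:math/0608140.
\bibitem{JG} Johnston, N., Greene, D.: {\em Conway's Game of Life:
 Mathematics and Construction}.  Self-published, 2022.
\end{thebibliography}
\end{document}
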